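\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\frk}{\mathfrak k}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\jb}{\bar\jmath}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}
\title{Semistrict integration of Lie 2-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
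\maketitle

\begin{abstract}
We determine the finite dimensional Lie 2-algebras that integrate to finite dimensional semistrict Lie 2-groups. They are those whose 3-cocycle is exact on every subalgebra isomorphic to $\su(2)$. The same condition decides whether a given stacky Lie group has a semistrict model. In particular the string 2-group has no finite dimensional semistrict model, skeletal or not. We also solve the corresponding problem for Henriques' integration of Lie $n$-algebras, $n\geq3$.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper is about Lie's third theorem for Lie 2-algebras in a concrete form. One asks for a finite dimensional Lie groupoid whose multiplication is a smooth functor, associative up to a smooth natural isomorphism. These are the Lie 2-groups of Baez and Lauda \cite{BL}, and following Sheng and Zhu \cite{SZ} we call them \emph{semistrict}. If the multiplication is only a Hilsum--Skandalas bibundle, one obtains the weaker notion of a \emph{stacky Lie group} \cite{Bl}, or equivalently of a Lie 2-group in the simplicial sense \cite{Hen,Zhu}. For the weaker notions the existence problem is well understood. Schommer-Pries \cite{SP} realized the string 2-group as a finite dimensional stacky Lie group. Rogers and Wolfson \cite{RW} showed that every finite type Lie $\infty$-algebra integrates to a finite dimensional Lie $\infty$-group.

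For semistrict Lie 2-groups, the known positive results concern particular classes. The main theorem of \cite{SZ} integrates the string Lie 2-algebra $\R\to\h\oplus\h^*$, and the sequel \cite{SZ2} treats all semidirect products with 2-term representations up to homotopy. Huerta \cite{Hu} integrates cocycles on nilpotent Lie algebras. Trentinaglia and Zhu \cite{TZ} strictify connected \'etale stacky Lie groups.

On the negative side, Baez and Lauda showed that the string 2-group of a compact simple group has no skeletal model. The reason is that the smooth cohomology of a compact group vanishes. The same reason underlies the statement on extensions in the introduction of \cite{SP}, and the no-go theorem for minimal models in \cite{RW}. This argument does not reach groupoids whose manifold of objects has no global section over the group. Yet every presentation of a nontrivial gerbe is of that kind.

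We give a complete answer. A Lie 2-algebra is classified by a Lie algebra $\g$, a $\g$-module $V$ and a class $[\theta]\in H^3(\g,V)$. We prove that \emph{it integrates to a finite dimensional semistrict Lie 2-group if and only if $\theta$ is exact on every subalgebra of $\g$ isomorphic to $\su(2)$} (Theorem \ref{thm:algebra}). When the condition holds, \emph{every} stacky Lie group integrating the Lie 2-algebra has a semistrict model. When it fails, none of them has a finite dimensional atlas to which the multiplication lifts, even as a nonassociative operation (Theorem \ref{thm:group}). No connectedness, properness or skeletality is assumed. For example, the string Lie 2-algebra of a quadratic Lie algebra has a semistrict integration exactly when a maximal compact semisimple subalgebra is isotropic. This explains both the example of \cite{SZ} and the no-go theorem of \cite{BL}.

For $n\geq3$ we prove that Henriques' integration of a Lie $n$-algebra $L$ has a finite dimensional model with a globally defined product if and only if $H_0(L)$ contains no copy of $\su(2)$ (Theorem \ref{thm:higher}).

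The existence half of Theorem \ref{thm:algebra} is an application of van Est's integration of relative cocycles \cite{vE}. The new points are the converse, the strictification of arbitrary stacky Lie groups with vanishing periods, and the obstruction for $n\geq3$. The converse rests on the fact that high powers of a 2-form vanish on a finite dimensional manifold. This fact was used for \emph{fibre bundles} by Gotay, Lashof, \'Sniatycki and Weinstein \cite{GLSW}, and through their work by Murray and Stevenson \cite{MS} and Roberts \cite{Ro} to show that certain gerbes are torsion. An atlas need not be a fibre bundle, and we use the multiplication in place of local triviality.

Throughout, Lie 2-algebras are real and finite dimensional. Manifolds are Hausdorff, second countable and of a fixed finite dimension, except for Henriques' spaces in Section \ref{sec:higher}. They need not be connected.

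\section{Periods of Lie 2-algebras}

In this section we give several forms of the integrability condition and test it on examples.

\subsection{The period homomorphism}

By \cite{BC}, a Lie 2-algebra $L=(L_1\xrightarrow{d}L_0)$ is determined up to equivalence by its \emph{triple} $(\g,V,[\theta])$. Here $\g=\mathrm{coker}\,d$ is a Lie algebra, $V=\ker d$ is a $\g$-module, and $\theta$ is a 3-cocycle on $\g$ with values in $V$.

Let $G$ be the simply connected Lie group of $\g$, and let $K$ be a maximal compact subgroup, with Lie algebra $\frk$. We use the following classical facts \cite{Ho,BS}. The manifold $G/K$ is diffeomorphic to a vector space. Hence $K$ is simply connected and semisimple. The group $G$ is 2-connected, and $\pi_3(G)=\pi_3(K)$ is free abelian, with a basis given by one embedding $SU(2)\to K$ for each simple factor.

The Chevalley--Eilenberg complex of $\g$ with values in $V$ is the complex of left equivariant $V$-valued forms on $G$. We write $\theta^{\eq}$ for the closed form corresponding to $\theta$.

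\begin{defi}
The {\bf period homomorphism} of $L$ is
\[
\per_\theta:\pi_3(G)\to V,\qquad [\phi]\mapsto\int_{S^3}\phi^*\theta^{\eq}.
\]
\end{defi}

This is the de Rham class of $\theta^{\eq}$ in $H^3(G,V)=\Hom(\pi_3(G),V)$, so it depends only on $[\theta]$.

\begin{lem}\label{lem:periods}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\per_\theta=0$;
\item[\rm(b)] $\theta$ is exact on every subalgebra of $\g$ isomorphic to $\su(2)$;
\item[\rm(c)] $\theta$ is exact on $\frk$;
\item[\rm(d)] $\theta$ is cohomologous to a cocycle that vanishes whenever one argument lies in $\frk$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H\to G$ be a homomorphism from a compact simply connected group. An exact equivariant form on $H$ has an equivariant primitive, by averaging. So $\theta$ is exact on $\h$ if and only if $\per_\theta$ vanishes on the image of $\pi_3(H)$. Taking $H=SU(2)$ and $H=K$ shows that (a), (b) and (c) are equivalent. Clearly (d) implies (c).

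For the converse we use the Hochschild--Serre filtration \cite{HS}. An $n$-cochain lies in $F^p$ if it vanishes whenever more than $n-p$ arguments lie in $\frk$. The cohomology of $F^p/F^{p+1}$ in degree 3 is
\[
H^{3-p}\big(\frk,\Hom(\wedge^p(\g/\frk),V)\big).
\]
By (c) we can move $\theta$ into $F^1$ by a coboundary. The groups for $p=1,2$ vanish by Whitehead's lemmas, so we can move it on into $F^3$. This is (d).
\end{proof}

\subsection{Example I: string Lie 2-algebras}\label{sec:string}

Let $B$ be an invariant symmetric bilinear form on $\g$. The string Lie 2-algebra of $(\g,B)$ has $V=\R$ and $\theta(x,y,z)=B([x,y],z)$. On the semisimple algebra $\frk$, an invariant cocycle is exact only if it is zero, and $[\frk,\frk]=\frk$. Therefore
\begin{equation}\label{eq:isotropic}
\per_\theta=0\quad\Longleftrightarrow\quad B|_{\frk}=0.
\end{equation}
This holds for $\g=\h\ltimes\h^*$ with its canonical pairing, because $\frk$ can be chosen inside $\h$. It holds for every solvable $\g$, because then $\frk=0$. It also holds for a complex semisimple $\g$ with the imaginary part of its Killing form. For a real simple $\g$ with its Killing form, it holds only when $\g=\mathfrak{sl}_2(\R)$.

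\subsection{Example II: semidirect products and crossed modules}\label{sec:semidirect}

If the inclusion of a subalgebra $\h\subset\g$ lifts to a morphism $\h\to L$, then $\theta$ is exact on $\h$. For a semidirect product $L=\h\ltimes V_\bullet$ as in \cite{SZ}, the inclusion of $\h$ lifts. Since $\g$ is the semidirect product of $\h$ with a vector space, we may take $\frk\subset\h$. So the periods vanish.

If $L$ is strict, a Levi subalgebra of $\g$ lifts to the Lie algebra $L_0$, so $\theta$ is exact on the whole Levi subalgebra. This is more restrictive than the vanishing of periods. The string Lie 2-algebras above for $\mathfrak{sl}_2(\R)$ and for complex semisimple $\g$ have no periods, but they are not equivalent to any finite dimensional strict Lie 2-algebra.

\section{Stacky Lie groups and their gerbes}

In this section we attach to a stacky Lie group its Lie 2-algebra and a gerbe on $G$. We then show that the class of the gerbe is the period homomorphism.

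\subsection{Semistrict models}

A stacky Lie group $\cG$ is a group object in the 2-category of differentiable stacks. For every manifold $S$, the groupoid $\cG(S)$ is a 2-group. We suppress its associator and unit constraints, as the coherence theorem allows. An \emph{atlas} is a surjective submersion $\pi:Y\to\cG$ from a manifold. It presents $\cG$ by the Lie groupoid $Y\times_\cG Y\rightrightarrows Y$.

A \emph{semistrict Lie 2-group} is a group object in the 2-category of Lie groupoids, smooth functors and smooth natural transformations. It presents a stacky Lie group, of which we call it a \emph{semistrict model}.

\begin{defi}
A {\bf product} on an atlas $\pi:Y\to\cG$ is a smooth map $m:Y\times Y\to Y$ such that $\pi\circ m$ is isomorphic in $\cG(Y\times Y)$ to $(y,y')\mapsto\pi(y)\cdot\pi(y')$.
\end{defi}

No associativity or unit law is required. The manifold of objects of a semistrict model is an atlas with a product.

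\begin{lem}\label{lem:transport}
Suppose that an atlas $\pi:Y\to\cG$ has a product, and that there is a smooth map $\iota:Y\to Y$ with $\pi\circ\iota\cong\pi^{-1}$ in $\cG(Y)$. Then $C=(Y\times_\cG Y\rightrightarrows Y)$ is a semistrict model of $\cG$.
\end{lem}

\begin{proof}
The functor $C(S)\to\cG(S)$ is fully faithful. Choose a point of $Y$ representing the unit. This point, $m$ and $\iota$ lift the unit, multiplication and inversion on objects, up to isomorphisms that are natural in $S$. By full faithfulness, the functors and the constraints of $\cG(S)$ lift uniquely to $C(S)$, and the lifts satisfy the same coherence laws. They are natural in $S$, hence smooth by the Yoneda lemma.
\end{proof}

\subsection{The Lie 2-algebra of a stacky Lie group}

Fix an atlas $\pi:Y\to\cG$ and a point $e\in Y$ representing the unit. The isotropy group $A=\Aut(e)$ is a Lie group, abelian by the Eckmann--Hilton argument. Let $V$ be its Lie algebra and put $\Gamma=\ker(\exp:V\to A)$.

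Multiplication by $x\in\cG(S)$ is an equivalence, so
\[
C^\infty(S,A)\to\Aut(x),\qquad a\mapsto a\cdot1_x,
\]
is an isomorphism. It is compatible with all isomorphisms $x\to x'$. In particular, all isotropy groups are isomorphic to $A$, and all orbits in $Y$ have the same dimension. If $x$ and $x'$ are locally isomorphic, then $\Iso(x,x')$ is a principal $A$-bundle over $S$.

Let $Q$ be the sheaf of groups associated with the presheaf of isomorphism classes in $\cG(S)$. Thus $[x]=[x']$ in $Q(S)$ means that $x$ and $x'$ are locally isomorphic. The formula $1_x\cdot a=([x]a)\cdot1_x$ defines an action of $Q$ on $A$.

Choose a submanifold $U\subset Y$ through $e$, complementary to the orbit of $e$. After shrinking, it is transverse to every orbit it meets. Then $j=\pi|_U:U\to\cG$ is a submersion.

\begin{lem}\label{lem:rigid}
If $f,f':S\to U$ are smooth and $[jf]=[jf']$, then the set where $f=f'$ is open.
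\end{lem}

\begin{proof}
Since $U$ is complementary to the orbits, the manifold $R=U\times_\cG U$ has dimension $\dim U+\dim A$. The map $U\times A\to R$, $(u,a)\mapsto a\cdot1_{j(u)}$, commutes with the projections to $U$. On each fibre it is an isomorphism onto the isotropy group. So it is an immersion between manifolds of the same dimension, and its image is open. This image is the set of arrows whose source equals their target. Locally $(f,f')$ lifts to $R$, and the set where $f=f'$ is the preimage of that open set.
\end{proof}

Since $j$ is a submersion, near $(e,e)$ there are a smooth map $(u,v)\mapsto uv\in U$ with $ee=e$ and a smooth family of isomorphisms
\[
\mu_{u,v}:j(u)\cdot j(v)\to j(uv).
\]
The inversion lifts in the same way. By Lemma \ref{lem:rigid} the group axioms hold near $e$, so $U$ is a local Lie group. Let $\g$ be its Lie algebra. We identify a neighbourhood of $e$ with a neighbourhood of $1$ in the simply connected group $G$. The local action of $[j]$ on $A$ makes $V$ a $\g$-module, hence a $G$-module.

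After multiplying $\mu$ by an $A$-valued function, we may assume that $\mu_{e,v}$ and $\mu_{u,e}$ are identities. Define a $V$-valued germ $\Theta$ with $\Theta(e,e,e)=0$ by
\begin{equation}\label{eq:Theta}
\mu_{u,vw}\circ(1\cdot\mu_{v,w})=\exp\Theta(u,v,w)\ \mu_{uv,w}\circ(\mu_{u,v}\cdot1).
\end{equation}
It is normalized, and it is a group 3-cocycle by the pentagon identity. Its derivative is the Lie algebra cocycle
\begin{equation}\label{eq:derivative}
\theta(\xi_1,\xi_2,\xi_3)=\sum_{\sigma\in S_3}\sgn(\sigma)\,
\frac{\partial^3}{\partial s_1\partial s_2\partial s_3}\Big|_{s=0}
\Theta(e^{s_1\xi_{\sigma(1)}},e^{s_2\xi_{\sigma(2)}},e^{s_3\xi_{\sigma(3)}}).
\end{equation}

Another choice of $\mu$ changes $\Theta$ by a coboundary. If $j'$ comes from another slice, possibly in another atlas, then $j$ and $j'$ factor through each other near the base points. The two factorizations are mutually inverse by Lemma \ref{lem:rigid}. So the triple $(\g,V,[\theta])$ depends only on $\cG$, up to isomorphism.

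\begin{defi}
We say that $\cG$, or a semistrict model of $\cG$, {\bf integrates} a Lie 2-algebra $L$ if $(\g,V,[\theta])$ is isomorphic to the triple of $L$.
\end{defi}

For special Lie 2-groups this is the definition of \cite{SZ}, up to equivalence of Lie 2-algebras. It also agrees with the differentiation of simplicial manifolds \cite{Se,CdH}, which is functorial for germs. Indeed, $(j,\mu)$ is a germ of a morphism from the local skeletal 2-group $(G,V,\Theta)$ to $\cG$, and it induces a quasi-isomorphism of tangent complexes.

\subsection{The gerbe of a stacky Lie group}

Fix a connected symmetric open neighbourhood $W$ of $1\in G$, so small that $j$, $\mu$ and $\Theta$ are defined and satisfy the identities above for arguments in $W^4$.

\begin{lem}\label{lem:extend}
The germ of $[j]$ extends to a homomorphism of sheaves of groups $\jb:G\to Q$. If $f:S\to G$ is smooth and $\jb f=1$, then $f$ is locally constant.
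\end{lem}

\begin{proof}
Since $G$ is simply connected, the local homomorphism $u\mapsto[j(u)]$ extends to a homomorphism of abstract groups $\jb:G\to Q(\pt)$. On $gW$ consider the section $h\mapsto\jb(g)[j(g^{-1}h)]$ of $Q$. The isomorphisms $\mu$ show that these sections agree on overlaps. They glue to $\jb\in Q(G)$, which satisfies $\jb(gh)=\jb(g)\jb(h)$ for constant $g$ and variable $h$.

The elements $g$ for which $\jb(g)\jb(h)\jb(g)^{-1}=\jb(ghg^{-1})$, as germs at $h=1$, form a subgroup. This subgroup contains a neighbourhood of $1$, so it is $G$. Hence, for constant $g,g'$ and variable $h,h'$ near $1$,
\[
\jb(ghg'h')=\jb(gg')\,\jb(g'^{-1}hg')\,\jb(h')=\jb(gh)\,\jb(g'h').
\]
So $\jb$ is a homomorphism of sheaves. For the last statement, apply Lemma \ref{lem:rigid} near a point $z\in S$ to $f(z)^{-1}f$ and the constant map $e$.
\end{proof}

The action of $\jb(g)$ on $V$ is the action of $g$, since the two agree for $g$ near $1$.

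For $O\subset G$ open, let $\cP(O)$ be the groupoid of all $x\in\cG(O)$ with $[x]=\jb|_O$. Then $\cP$ is a gerbe on $G$, banded by the sheaf $\underline A$ of smooth $A$-valued functions. For $f:S\to G$, the objects of $f^*\cP$ are the $x\in\cG(S)$ with $[x]=\jb f$. The gerbe $\cP$ has a global object if and only if its class in $H^2(G,\underline A)$ vanishes \cite{Br}.

Let $A_0$ be the identity component of $A$. There are exact sequences of sheaves $\underline{A_0}\to\underline A\to\pi_0(A)$ and $\Gamma\to\underline V\to\underline{A_0}$, and $\underline V$ is fine. For any 2-connected manifold $S$ they give
\begin{equation}\label{eq:cohomology}
H^1(S,\underline A)=0,\qquad H^2(S,\underline A)\cong H^3(S,\Gamma)=\Hom(\pi_3(S),\Gamma).
\end{equation}
In particular $H^2(G,\underline A)$ is a subgroup of $\Hom(\pi_3(G),V)$.

The next proposition is a version of the familiar relation between locally smooth cocycles and characteristic classes (compare \cite{Hen,WW}). We need it with no assumption on $Q$.

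\begin{pro}\label{pro:class}
The class of $\cP$ is $\pm\per_\theta$.
\end{pro}

\begin{proof}
Choose a good cover $\{W_i\}$ of $G$, points $g_i$ with $W_i\subset g_iW$, and objects $X_i\in\cG(\pt)$ of class $\jb(g_i)$. Then $x_i(g)=X_i\cdot j(g_i^{-1}g)$ is an object of $\cP(W_i)$. When $W_i$ meets $W_k$, choose an isomorphism $\psi_{ik}:X_i\cdot j(g_i^{-1}g_k)\to X_k$ and put
\[
\chi_{ik}=(\psi_{ik}\cdot1)\circ\big(1\cdot\mu^{-1}_{g_i^{-1}g_k,\;g_k^{-1}g}\big):x_i\to x_k .
\]
On a triple overlap write $u=g_i^{-1}g_k$, $v=g_k^{-1}g_l$ and $w=g_l^{-1}g$. Define \emph{constants} $a_{ikl}\in A$ by
\[
\psi_{kl}\circ(\psi_{ik}\cdot1)=a_{ikl}\ \psi_{il}\circ(1\cdot\mu_{u,v}).
\]
By the interchange law and \eqref{eq:Theta},
\[
\chi_{kl}\circ\chi_{ik}=a_{ikl}\exp\big(-g_i\Theta(u,v,w)\big)\ \chi_{il}.
\]
Introduce the homogeneous cocycle, defined near the diagonal of $G^4$,
\[
F(h_0,h_1,h_2,h_3)=h_0\,\Theta(h_0^{-1}h_1,h_1^{-1}h_2,h_2^{-1}h_3).
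\]
Then $\cP$ has the \v Cech cocycle $g\mapsto a_{ikl}\exp(-F(g_i,g_k,g_l,g))$.

The images of the $a_{ikl}$ in $\pi_0(A)$ form a cocycle, and $H^2(G,\pi_0(A))=0$. After rescaling the $\psi_{ik}$ we may therefore write $a_{ikl}=\exp b_{ikl}$ with constants $b_{ikl}\in V$. Put $\eta^2_{ikl}(g)=F(g_i,g_k,g_l,g)$. The class of $\cP$ in $H^3(G,\Gamma)$ is represented by $\check\delta b-\check\delta\eta^2$. Its image in $H^3(G,V)$ is thus represented by $-\check\delta\eta^2$.

It remains to compare this cocycle with $\theta^{\eq}$. We use the standard chain map $D$ from smooth Alexander--Spanier cochains to forms. It takes the alternating sum of the first derivatives of $f(h_0,\dots,h_p)$ in $h_1,\dots,h_p$ along the diagonal, so that $D(f_0\otimes\dots\otimes f_p)=f_0\,df_1\wedge\dots\wedge df_p$. Since $\Theta$ is normalized, its leading Taylor term is trilinear. So \eqref{eq:derivative} and equivariance give $DF=\theta^{\eq}$. Put
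\[
\eta^0_i=D\big(F(g_i,\cdot,\cdot,\cdot)\big),\qquad \eta^1_{ik}=D\big(F(g_i,g_k,\cdot,\cdot)\big).
\]
Apply $D$ to the cocycle identity for $F$, with one, two and three arguments frozen. This gives
\[
\theta^{\eq}|_{W_i}=d\eta^0_i,\qquad\check\delta\eta^0=-d\eta^1,\qquad\check\delta\eta^1=d\eta^2 .
\]
Hence $\check\delta\eta^2$ corresponds to $\pm[\theta^{\eq}]$ under the \v Cech--de Rham isomorphism.
\end{proof}

\section{Integrating Lie 2-algebras}

We now prove that a product forces the periods to vanish, and that the vanishing of the periods gives semistrict models.

\begin{pro}\label{pro:nogo}
If a stacky Lie group $\cG$ has an atlas with a product, then $\per_\theta=0$.
\end{pro}

\begin{proof}
Let $(Y,m)$ be such an atlas, and take the slice $U$ in $Y$. Represent an element of $\pi_3(G)$ by a smooth map $\phi:S^3=\R^3\cup\{\infty\}\to G$ with $\phi(0)=1$ and $\phi(z)=1$ for $|z|\geq1$. For large $r$ the maps
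\begin{equation}\label{eq:fragment}
u_i(z)=\phi\big(\tfrac{i-1}{r}z\big)^{-1}\phi\big(\tfrac{i}{r}z\big),\qquad i=1,\dots,r,
\end{equation}
send the ball $\{|z|<3\}$ into $W$, and $u_1\cdots u_r=\phi$. Regard them as maps to $U\subset Y$, and multiply them from left to right using $m$. By Lemma \ref{lem:extend}, the resulting map $y$ from the ball to $Y$ satisfies $[\pi y]=\jb\phi$.

The gerbe $\phi^*\cP$ therefore has the object $\pi y$ over $\{|z|<3\}$ and the object $1$ over $\{|z|>1\}$. Its class is the image, under the Mayer--Vietoris map, of the class of the $A$-bundle $\Iso(1,\pi y)$ on the overlap. Restrict $y$ to the sphere $S^2=\{|z|=2\}$. The class of an $A$-bundle in $H^1(S^2,\underline A)=\Gamma$ is, up to sign, the integral of its curvature. By Proposition \ref{pro:class}, the curvature of $\Iso(1,\pi y)$ thus has integral
\[
c=\pm\per_\theta(\phi)\in V.
\]

Let $E$ be the manifold of arrows with source $e$. It is a principal $A$-bundle over the orbit $\cO=E/A$, and $\dim\cO\leq\dim Y$. Choose a connection on it, with curvature $\Omega\in\Omega^2(\cO,V)$. A smooth map $f:S\to Y$ with $[\pi f]=1$ lifts locally to $E$, uniquely up to $A$. It is therefore smooth as a map to $\cO$, and $f^*E=\Iso(1,\pi f)$.

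Apply this to the maps $y_N:(S^2)^N\to Y$ defined by $y_1=y$ and
\[
y_N(z_1,\dots,z_N)=m\big(y_{N-1}(z_1,\dots,z_{N-1}),y(z_N)\big).
\]
We have $\pi y_N\cong\pi y(z_1)\cdots\pi y(z_N)$, so $[\pi y_N]=1$. If all variables but one are fixed, the fixed factors are isomorphic to $1$, and $\pi y_N$ becomes isomorphic to $\pi y$. Hence
\[
[y_N^*\Omega]=c\,(\epsilon_1+\dots+\epsilon_N),
\]
where $\epsilon_i$ is the generator of $H^2$ of the $i$-th sphere. For every $\lambda\in V^*$ we obtain
\[
\int_{(S^2)^N}y_N^*\big((\lambda\Omega)^N\big)=N!\,\lambda(c)^N .
\]
When $2N>\dim Y$, the form $(\lambda\Omega)^N$ is zero. So $c=0$.
\end{proof}

The next proof uses $G$ as an atlas, as is done for connected \'etale stacky Lie groups in \cite{TZ}.

\begin{pro}\label{pro:strictify}
If $\per_\theta=0$, then $\cG$ has a semistrict model whose manifold of objects is a countable disjoint union of copies of $G$.
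\end{pro}

\begin{proof}
By Proposition \ref{pro:class} there is $\sigma\in\cG(G)$ with $[\sigma]=\jb$. Locally $\sigma$ is isomorphic to a translate of $j$, so $\sigma:G\to\cG$ is a submersion. For each coset $c\in I=Q(\pt)/\jb(G)$, choose $X_c\in\cG(\pt)$ with class in $c$.

The points of $Y$ with class in $c$ form a nonempty open set, because $X_c\cdot\sigma$ is a submersion. These sets partition $Y$, so $I$ is countable. Thus
\[
\pi':Y'=I\times G\to\cG,\qquad(c,g)\mapsto X_c\cdot\sigma(g),
\]
is an atlas.

We claim that if $S$ is a 2-connected manifold, every $x\in\cG(S)$ is isomorphic to $\pi'$ composed with a smooth map $S\to Y'$. The coset $c$ of $[x(z)]$ is locally constant in $z$, hence constant. Replacing $x$ by $X_c^{-1}\cdot x$, we may assume that it is the trivial coset.

Since $\sigma$ is a submersion, there are locally defined smooth maps $f$ from $S$ to $G$ with $\jb f=[x]$. By Lemma \ref{lem:extend}, they form a torsor under the constant sheaf with fibre $\ker(G\to Q(\pt))$. As $S$ is simply connected, there is a global such $f$. The $A$-bundle $\Iso(\sigma f,x)$ is trivial by \eqref{eq:cohomology}. This proves the claim.

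The components of $Y'\times Y'$ and of $Y'$ are 2-connected. By the claim, multiplication and inversion lift to $Y'$. Now apply Lemma \ref{lem:transport}.
\end{proof}

By Propositions \ref{pro:nogo} and \ref{pro:strictify}, we have

\begin{thm}\label{thm:group}
For any stacky Lie group $\cG$, with triple $(\g,V,[\theta])$, the following are equivalent:
\begin{itemize}
\item[\rm1.] $\cG$ has a finite dimensional semistrict model;
\item[\rm2.] $\cG$ has a finite dimensional atlas with a product;
\item[\rm3.] $\per_\theta=0$.
\end{itemize}
\end{thm}

To pass to Lie 2-algebras we need one integration to start from. Suppose that $\theta$ vanishes whenever one argument lies in $\frk$. Then $\theta^{\eq}$ descends to a closed $G$-equivariant form $\omega$ on $G/K$. Identify $G/K$ with a vector space whose origin is $o=1K$, and let $h_t$ be scalar multiplication by $t$. Define cubes in $G/K$ and a smooth cochain on $G$ by
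\begin{equation}\label{eq:formula}
\begin{split}
\gamma(g_1,\dots,g_p)(t_1,\dots,t_p)&=h_{t_1}g_1h_{t_2}g_2\cdots h_{t_p}g_p(o),\\
\Theta(g_1,g_2,g_3)&=\int_{[0,1]^3}\gamma(g_1,g_2,g_3)^*\omega .
\end{split}
\end{equation}
This is van Est's integration map \cite{vE}, in the cubical form found for instance in \cite{MSa}. We include the short verification.

\begin{lem}\label{lem:vanEst}
The cochain $\Theta$ is a normalized 3-cocycle on $G$ with derivative $\theta$.
\end{lem}

\begin{proof}
Apply Stokes' theorem to $\gamma(g_1,g_2,g_3,g_4)$. The face $t_1=1$ is $g_1\gamma(g_2,g_3,g_4)$. For $i>1$, the face $t_i=1$ is the cube in which $g_{i-1}$ and $g_i$ are multiplied. The face $t_4=0$ is $\gamma(g_1,g_2,g_3)$. The other faces do not depend on $t_4$ and contribute nothing. This gives the cocycle identity.

If $g_3=1$, the cube $\gamma(g_1,g_2,g_3)$ does not depend on $t_3$. If $g_i=1$ with $i<3$, it depends on $t_i$ and $t_{i+1}$ only through their product. So $\Theta$ is normalized.

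Finally let $g_i=e^{s_i\xi_i}$, and let $\bar\xi_i$ be the image of $\xi_i$ in $T_o(G/K)$. Then
\[
\gamma=t_1s_1\bar\xi_1+t_1t_2s_2\bar\xi_2+t_1t_2t_3s_3\bar\xi_3+O(|s|^2).
\]
Since $\int_{[0,1]^3}t_1^2t_2\,dt=\frac16$, we get
\[
\Theta=\tfrac16s_1s_2s_3\,\theta(\xi_1,\xi_2,\xi_3)+O(|s|^4).
\]
So \eqref{eq:derivative} returns $\theta$.
\end{proof}

\begin{thm}\label{thm:algebra}
A finite dimensional Lie 2-algebra with triple $(\g,V,[\theta])$ integrates to a finite dimensional semistrict Lie 2-group if and only if $\theta$ is exact on every subalgebra of $\g$ isomorphic to $\su(2)$.

In that case it integrates to the skeletal Lie 2-group with objects $G$, morphisms $G\ltimes V$ and associator \eqref{eq:formula}, where $\theta$ is chosen as in Lemma \ref{lem:periods}(d).
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{pro:nogo} and Lemma \ref{lem:periods}. Suppose it holds, and choose $\theta$ as in Lemma \ref{lem:periods}(d). By Lemma \ref{lem:vanEst}, $\Theta$ is a smooth normalized 3-cocycle. So it is the associator of a skeletal semistrict Lie 2-group with the stated objects and morphisms \cite{BL}. For this 2-group we may take $U=G$ and $\mu=1$. The cocycle \eqref{eq:Theta} is then the associator, and its derivative is $\theta$.
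\end{proof}

By \eqref{eq:isotropic}, we have

\begin{cor}
The string Lie 2-algebra of a quadratic Lie algebra $(\g,B)$ integrates to a finite dimensional semistrict Lie 2-group if and only if $B|_\frk=0$.
\end{cor}

The case $\g=\h\ltimes\h^*$ is the integration theorem of \cite{SZ}. Section \ref{sec:semidirect} gives further cases that no finite dimensional strict Lie 2-group can integrate.

\begin{cor}
Let $\cG$ be a central extension of a connected Lie group $H$ by $[\pt/S^1]$, in the sense of \cite{SP}. Then $\cG$ has a finite dimensional semistrict model if and only if its underlying gerbe becomes trivial on the universal cover of $H$. In particular, for $H$ compact, simple and simply connected, the string 2-group of nonzero level has no such model.
\end{cor}

\begin{proof}
Here $Q=H$, the map $\jb$ is the universal covering, and $\cP$ is the pullback of the underlying gerbe. Apply Proposition \ref{pro:class} and Theorem \ref{thm:group}. For the string 2-group, the class of the gerbe in $H^3(H,\mathbb Z)=\mathbb Z$ is the level.
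\end{proof}

\begin{rmk}
The bound on the dimension cannot be weakened to finite dimensionality of each component. For any atlas $Y$ of any $\cG$, multiplication gives a surjective submersion $\coprod_{N\geq1}Y^N\to\cG$, and concatenation is a product on it.
\end{rmk}

\section{Integrating Lie $n$-algebras}\label{sec:higher}

In this section we extend the obstruction to all degrees. Its topological content is the following.

\begin{pro}\label{pro:injective}
Let $G$ be a simply connected Lie group, and let $p:Y\to G$ be a surjective submersion from a finite dimensional manifold. Suppose that a continuous map $m:Y\times Y\to Y$ satisfies $p(m(y,y'))=p(y)p(y')$. Then $p^*:H^*(G,\R)\to H^*(Y,\R)$ is injective.
\end{pro}

\begin{proof}
Suppose not, and let $x\neq0$ be a class of least degree $q$ in the kernel. Write its coproduct as $x\otimes1+1\otimes x+x'$, where both tensor factors of $x'$ have degree less than $q$. Then $(p^*\otimes p^*)x'=m^*p^*x=0$, and so $x'=0$ by minimality of $q$. Thus $x$ is primitive. By the theorems of Hopf and Cartan--Serre (see \cite{MM}), $q$ is odd, $q\geq3$, and $x$ takes a value $c\neq0$ on some $\phi:(D^q,S^{q-1})\to(G,1)$.

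We may assume $\phi(0)=1$. Factor $\phi$ as in \eqref{eq:fragment}, with factors in the domain of a local section of $p$. Lifting the factors and multiplying them by $m$ gives a lift $y:D^q\to Y$ of $\phi$.

Let $Z=p^{-1}(1)$, and regard $x$ as a class in $H^q(G,1)$. The class $p^*x\in H^q(Y,Z)$ vanishes in $H^q(Y)$. So it is the coboundary of some $b\in H^{q-1}(Z)$. For every lift of $\phi$, the class $b$ takes the value $c$ on the boundary sphere.

The $N$-fold product of $y$ is a map $y_N:(D^q)^N\to Y$ that sends $(S^{q-1})^N$ to $Z$. If we fix all variables but one at points of $S^{q-1}$, we obtain a lift of $\phi$. Hence $y_N^*b=c(\epsilon_1+\dots+\epsilon_N)$, where $\epsilon_i$ is the top class of the $i$-th sphere. Since $q-1$ is even,
\[
y_N^*(b^N)=N!\,c^N\epsilon_1\cdots\epsilon_N\neq0 .
\]
This is impossible when $N(q-1)>\dim Z$.
\end{proof}

A \emph{Lie $\infty$-group} is a simplicial manifold $X$ with $X_0=\pt$ whose horn maps are surjective submersions. We say that $X$ \emph{has a product} if the horn map $(d_2,d_0):X_2\to X_1\times X_1$ has a continuous section. The nerve of a semistrict Lie 2-group has a product. We regard Lie $\infty$-groups as simplicial sheaves, and by weak equivalence we mean local weak equivalence.

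Let $L$ be a finite type Lie $n$-algebra with $n\leq\infty$, and put $\g=H_0(L)$. Henriques \cite{Hen} constructs a Banach Lie $\infty$-group $\int L$, functorial in $L$, and takes the truncation $\tau_{\leq n}\int L$ as the integration of $L$. We use two of his results \cite[Example 5.5 and Theorem 6.4]{Hen}. First, $\int\g=\Sing(G)/G$, where $\Sing(G)$ consists of the differentiable simplices in $G$. Second, $\pi_1(\int L)=G$, and for $k\geq2$ there are exact sequences of sheaves
\begin{equation}\label{eq:les}
\pi_{k+1}(G)\to H_{k-1}(L)\to\pi_k({\textstyle\int}L)\to\pi_k(G).
\end{equation}

\begin{thm}\label{thm:higher}
Let $L$ be a finite type Lie $n$-algebra with $3\leq n\leq\infty$. Then $\tau_{\leq n}\int L$ is weakly equivalent to a finite dimensional Lie $\infty$-group with a product if and only if $H_0(L)$ has no subalgebra isomorphic to $\su(2)$.
\end{thm}

\begin{proof}
The condition says that $K$ is trivial, or equivalently that $H^3(G,\R)=0$.

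Suppose that $X$ is a finite dimensional model with a product. The map $p:X_1\to\pi_1(X)=G$ is smooth, and it has local sections near every point of $G$. Let $y\in X_1$, and let $s$ be a local section near $p(y)$. There is a 2-simplex with faces $d_2=s(p(y))$, $d_1=y$ and degenerate $d_0$. Since $(d_2,d_0)$ is a submersion, we can fill the horns $(s(g),\pt)$ smoothly through this simplex. The faces $d_1$ of the fillers form a local section of $p$ through $y$. So $p$ is a surjective submersion. The product followed by $d_1$ covers the multiplication of $G$. By Proposition \ref{pro:injective}, $p^*$ is injective on real cohomology.

On the other hand, the sheaf $\Sing(G)$ is weakly equivalent to the constant sheaf with the homotopy type of $G$. So the homotopy fibre of the map from $\tau_{\leq3}\int\g$ to the nerve $NG$ is the constant sheaf $K(\pi_3(G),3)$. We obtain a fibre sequence
\[
\Omega\,\tau_{\leq3}{\textstyle\int}\g\to G\to K(\pi_3(G),3),
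\]
whose second map is the fundamental class in $H^3(G,\pi_3(G))$. Since $n\geq3$, the projection $L\to\g$ factors $p$ as
\[
X_1\to\Omega X\to\Omega\,\tau_{\leq3}{\textstyle\int}\g\to G.
\]
Thus $p^*$ kills the fundamental class, and with it all of $H^3(G,\R)$. Hence $H^3(G,\R)=0$.

Conversely, suppose that $K$ is trivial. Then $G$ is contractible. By \eqref{eq:les}, the maps $\int L\to\tau_{\leq n}\int L$ and $\int\g\to NG$ are weak equivalences.

We use the following result of Rogers and Wolfson \cite[Theorems 1.3--1.5]{RW}. Let $U_\bullet\to NG$ be a reduced \'etale hypercover whose levels are disjoint unions of contractible manifolds. Then there are minimal Kan fibrations $X\to X^0\to U_\bullet$ of finite dimensional Lie $\infty$-groups, which model $\int L\to\int\g\to NG$.

As they do for nilpotent $\g$, we take $U_\bullet=NG$. The minimal fibration $X^0\to NG$ is then a weak equivalence, hence an isomorphism. So $X\to NG$ is minimal. It follows that $X_1=G$, and that $X_2\to G\times G$ is a principal bundle for the vector group $\pi_2(X)=H_1(L)$. Such a bundle has a section.
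\end{proof}

\begin{rmk}
Theorems \ref{thm:group} and \ref{thm:algebra} cover every integration of a Lie 2-algebra by a stacky Lie group. For $n\geq3$, Theorem \ref{thm:higher} concerns Henriques' integration, and a Lie $n$-algebra may have other, less highly connected ones. Proposition \ref{pro:injective} still restricts these: if $X$ has a product and $\pi_1(X)=G$, then no nonzero real cohomology class of $G$ vanishes on $X_1$. We do not determine which Lie $n$-algebras with $n\geq3$ have some integration of this more general kind with a product.
\end{rmk}

\end{document}
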